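\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}
\title[Approximation for diagonal equations]{On approximation by coprime solutions of equations of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $a(x^p-y^q)=b(z^r-w^s)$, where $p,q,r,s$ are even, not all equal to $4$, and have reciprocals summing to $1$. Take $p=2$. For all non-zero integers $a,b$ we show that the integer solutions with $y,z,w$ pairwise coprime are dense in the real solutions. They also satisfy strong approximation, simultaneously at the real place and at all primes in a set of density one (density $3/4$ when the exponents are $2,4,6,12$). In every case there are infinitely many polynomial solutions with $y,z,w$ pairwise coprime. Bremner and Ulas had proved Euclidean density of rational points for the exponents $(2,6,6,6)$.
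\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Euler found polynomial solutions of $x^4+y^4=z^4+w^4$, and Swinnerton-Dyer \cite{SwD} used two elliptic fibrations to show that the rational points of this surface are dense among the real ones. Bremner and Ulas \cite{BU} looked for similar behaviour in the equations
\begin{equation*}
a(x^p-y^q)=b(z^r-w^s),\qquad \frac1p+\frac1q+\frac1r+\frac1s=1,
\end{equation*}
with even exponents and non-zero integers $a,b$. Apart from $(4,4,4,4)$, every such quadruple contains a $2$. After renaming the variables the equation becomes
\begin{equation}\label{main}
S:\quad a(x^2-y^{2e})=b(z^{2f}-w^{2g}),
\end{equation}
where $(e,f,g)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. With $n=\operatorname{lcm}(e,f,g)$, this is a K3 surface, possibly with rational double points, in $\PP(n,n/e,n/f,n/g)$. It is shown in \cite{BU} that $S(\Q)$ is always Zariski dense, and that it is dense in $S(\R)$ when $(p,q,r,s)=(2,6,6,6)$. Coprime polynomial solutions are constructed there too, except for $(2,6,4,12)$ and $(2,12,4,6)$, which were left open.

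The natural sequel to Euclidean density is $\ell$-adic density. A conjecture of Skorobogatov implies that the rational points of a K3 surface, if there are any, are dense in the product of its local points over all but finitely many primes. The closest work we know concerns Kummer surfaces. Pannekoek \cite{Pan} gave one with dense rational points in $\Q_\ell$ for each prime $\ell>7$ with $\ell\equiv3\pmod 4$. Konstantinou, Navone and Spencer \cite{KNS} proved density at each sufficiently large prime for many Kummer surfaces, and for others they obtained simultaneous density at a specially constructed infinite set of primes. We have not found in the literature a K3 surface with simultaneous approximation at a set of primes of positive density. We prove this for all the surfaces (\ref{main}), using only coprime solutions.

By a {\it coprime solution} we mean a solution of (\ref{main}) in integers with $y,z,w$ pairwise coprime. Let $U\subset S$ be the complement of the finite set where two of $y,z,w$ vanish. For a prime $\ell$, let $U_\ell$ be the set of points represented by solutions in $\Z_\ell$ in which at most one of $y,z,w$ is a non-unit.

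\begin{thm}\label{thm1}
Let $a,b\in\Z\setminus\{0\}$ and $1/e+1/f+1/g=1$.

{\rm(i)} Equation {\rm(\ref{main})} has infinitely many solutions in $\Z[T]$, parametrizing distinct curves on $S$, in which any two of $y,z,w$ generate the unit ideal of $\Z[T]$.

{\rm(ii)} There is a set $\cP$ of primes, of natural density one, such that the coprime solutions are dense in
\[ U(\R)\times\prod_{\ell\in\Sigma}U_\ell \]
for every finite set $\Sigma\subset\cP$. When $\{e,f,g\}=\{2,3,6\}$ we assume in addition that no element of $\Sigma$, except possibly the smallest, is congruent to $5$ modulo $12$.
\end{thm}

Part (i) settles the two cases left open in \cite{BU}. Part (ii) with $\Sigma$ empty already extends Euclidean density to all of (\ref{main}), and to coprime solutions. The theorem falls short of the conjecture, in which only finitely many primes are excluded, and it says nothing about $(4,4,4,4)$. We return to these points in Section \ref{sec7}.

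Section \ref{sec2} describes two genus one fibrations on $S$, of the kind used in \cite{BU}, and proves (i). Section \ref{sec3} treats the real place by moving along both fibrations, as in \cite{SwD,LMvL}. For the primes we follow the plan of Bourgain, Gamburd and Sarnak \cite{BGS} for the Markoff equation: Stepanov's method takes a point of moderate order to one of large order, and Weil's bound connects the points of large order. The bounds for multiplicative subgroups available in that setting \cite{HBK,CZ} must be replaced by one for subgroups of elliptic curves, which we prove in Section \ref{sec4}. Section \ref{sec5} studies the equation over $\F_\ell$; its count of points by Lang coverings has a counterpart in \cite{KNS}. In Section \ref{sec6} we lift to $\Z_\ell$, make the primes independent, and reach the points of small order by non-invertible maps. For the Markoff equation, independence of primes was studied by other means by Meiri and Puder \cite{MP}.

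\section{The equation over $\Z[T]$}\label{sec2}

Put $h=b/a$, $d=efg/n$ and $Y=y^e$, $Z=z^f$, $W=w^g$. We work over rings in which $6ab$ is invertible. Any two of the weights of $y,z,w$ are coprime, so scaling acts freely above $U$, and $U$ is smooth. A point of $U(\Q)$ comes from a coprime solution if and only if it lies in $U_\ell$ for every prime $\ell$.

The rulings of the quadric $x^2-Y^2=h(Z^2-W^2)$ give two morphisms $U\to\PP^1$,
\[ t=\frac{x-Y}{Z-W}=\frac{h(Z+W)}{x+Y},\qquad t'=-\frac{x+Y}{Z-W}, \]
which are exchanged by $x\mapsto-x$. A prime will mark objects attached to $t'$. Every statement about $t$ has a twin for $t'$. We have
\begin{equation}\label{YZW}
(Y:Z:W)=(h(t+t'):tt'-h:tt'+h),
\end{equation}
and the map $(t,t')$ is \'etale where $yzw\ne0$. After elimination of $x$, the fibre over $t$ is
\[ F_t:\quad AY+BZ+CW=0,\qquad (A:B:C)=(2t:t^2-h:-t^2-h). \]
We call the six values $t=0,\infty,\pm\sqrt h,\pm\sqrt{-h}$ {\it special}. A special fibre is geometrically a disjoint union of affine lines. On these lines the variable whose coefficient vanishes is free, and we call it the {\it line coordinate}. We shall need the lines
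\begin{align*}
R&=\{(y^e,y,1,1)\}, & t&=h/y^e, & t'&=\infty,\\
R'&=\{(-y^e,y,1,1)\}, & t&=\infty, & t'&=h/y^e.
\end{align*}

A non-special fibre is a smooth projective curve of genus one; let $J_t$ be its Jacobian. A choice of $\kappa=(\alpha:\beta:\gamma)$ in $\PP(n/e,n/f,n/g)$ with $(\alpha^e:\beta^f:\gamma^g)=(A:B:C)$ gives an isomorphism
\[ \iota_\kappa:F_t\to E,\quad (y:z:w)\mapsto(\alpha y:\beta z:\gamma w),\qquad\text{where } E:\ y^e+z^f+w^g=0. \]
The map $\xi=(AY:BZ:CW)$ sends $F_t$ onto the line of triples with sum zero. Geometrically it is a Galois cover with group $\Delta=(\mu_e\times\mu_f\times\mu_g)/\mu_n$, of order $d$. It is ramified above the three points where a coordinate vanishes, with indices $e,f,g$. The group $\Delta$ acts on the Jacobian through a surjection onto $\mu_n$, so the $j$-invariant is $0$ or $1728$.

For $P\in F_t$ and an integer $m\equiv1\pmod d$ put
\[ \psi(P)=dP-\xi^*(\text{point})\in J_t,\qquad [m]P=P+\frac{m-1}{d}\,\psi(P). \]
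These maps are compatible with the isomorphisms $\iota_\kappa$, and $[m][m_1]=[mm_1]$. Two points with $y=0$ are both fixed by $\mu_e$, so their difference is killed by $e$. Hence $\psi(o)=0$ for such a point $o$, and $[m]$ is multiplication by $m$ with origin $o$. The same holds for points with $z=0$ or $w=0$.

\begin{lem}\label{local}
Let $\cO$ be a complete discrete valuation ring in which $6ab$ is a unit. Let $P$ be a solution in $\cO$ with at most one of $y,z,w$ a non-unit, and with $t(P)$ not special. Then $[m]P$ is represented by a solution of the same kind.
\end{lem}
\begin{proof}
Scale $A,B,C$ to be integral and coprime. If all three are units, then $F_t$ is smooth and proper over $\cO$ and lies in $U$, and we are done. Otherwise exactly one is a non-unit, say $A$; the other cases are alike. Then $z,w$ are units, and we scale so that a fixed Laurent monomial in $z,w$ of weight one equals $1$.

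The curve $y_1^e+BZ+CW=0$ is smooth over $\cO$. The substitution $y_1=A^{1/e}y$ sends $P$ to a point of it whose reduction has $y_1=0$. By Hensel's lemma this reduction lifts to a point $o$ over $\cO$ with $y_1=0$. Near $o$ the function $y_1$ is a formal parameter, and $z,w$ are power series in $y_1^e$. Multiplication by $m$ in the formal group at $o$ commutes with $\mu_e$. Therefore $[m]$ does not change the reductions of $z,w$, and acts on $y$ by
\begin{equation}\label{series}
y\longmapsto my+\sum_{j\ge1}c_j(m)A^jy^{ej+1},\qquad c_j(m)\in\cO .
\end{equation}
So $y$ remains integral, and then so does $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Take $P=(T^e,T,1,1)$ over $\Q(T)$, and apply Lemma \ref{local} at every prime of $\Q[T]$. Then $[m]P$ is represented by polynomials with $y,z,w$ pairwise coprime in $\Q[T]$. By (\ref{series}) at the prime $T$, we can scale by a constant so that $z(0)=w(0)=1$, $x(0)=0$ and $y=mT+O(T^2)$. In particular the points $[m]P$ are distinct. The curve traced by any one of them meets a general fibre in at most $e$ points, so we obtain infinitely many curves.

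Let $f_1,f_2$ be two of $y,z,w$, with $f_2(0)=1$, and write $u_1f_1+u_2f_2=1$ in $\Q[T]$. Subtracting $u_1(0)(f_2,-f_1)$ from $(u_1,u_2)$, we may assume that $u_1(0)=0$ and $u_2(0)=1$. Now all the polynomials involved have integer constant terms. Replacing $T$ by a suitable integer multiple of $T$ puts them all in $\Z[T]$.
\end{proof}

We now pass to profinite multipliers. Let $M$ be the product of all primes up to $13|ab|$, and let $\ell\nmid M$. In the situation of (\ref{series}) with $\cO=\Z_\ell$, the formal logarithm has the shape
\[ \eta=y+\sum_{j\ge1}\frac{c_jA^j}{ej+1}\,y^{ej+1},\qquad c_j\in\Z_\ell . \]
As $\ell>7$, the coefficients in the sum lie in $\ell\Z_\ell$ and tend to zero. So $y\mapsto\eta$ is a bijection of $\Z_\ell$ with $\eta\equiv y\pmod\ell$, and
\begin{equation}\label{eta}
[m]\ \text{acts by}\ \eta\mapsto m\eta .
\end{equation}
This makes sense also for $A=0$, and depends continuously on $t$. If instead $t$ is not special modulo $\ell$, the group $J_t(\Z_\ell)$ is profinite. Thus $[m]P$ is defined, jointly continuous, and compatible with reduction modulo $\ell$, for all $P\in U_\ell$ and $m\in1+d\widehat\Z$. Put
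\[ \cM=\{m=(m_\lambda)_\lambda\in\widehat\Z:\ m_\lambda=1\text{ for all primes }\lambda\mid M\}. \]
We regard $\Z_\lambda$, for $\lambda\nmid M$, as the submonoid of $\cM$ whose other components are $1$. Let $\Gamma$ be the free product of two copies of $\cM^\times$. It acts on every $U_\ell$ and $U(\F_\ell)$ with $\ell\nmid M$, through the maps $[u]$ and $[u]'$.

\section{The equation over $\R$}\label{sec3}

Fix a finite set $\Sigma$ of primes not dividing $M$, and put $U_\Sigma=\prod_{\ell\in\Sigma}U_\ell$. Let $\cZ$ be the closure of the coprime solutions in $U(\R)\times U_\Sigma$. Let $S^+\subset U(\R)$ be the image of the real solutions with $y,z,w>0$, and put
\[ \cX=\{\mathbf P\in U_\Sigma:\ S^+\times\{\mathbf P\}\subset\cZ\}. \]
Changes of sign of $y,z,w$ preserve the coprime solutions and $U_\Sigma$, and the images of $S^+$ under them are together dense in $U(\R)$. So Theorem \ref{thm1}(ii) will follow once we know that $\cX=U_\Sigma$.

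\begin{prop}\label{real}
The set $\cX$ is closed, and is mapped into itself by $[m]$ and $[m]'$ for all $m\in\cM$. It contains a point all of whose components lie on $R$ with $y$ a unit.
\end{prop}
\begin{proof}
Closedness is clear. Let $P$ be a coprime solution with $t$ not special and $\psi(P)$ of infinite order. Let $\omega$ lie on the same component of $F_t(\R)$ as $P$, and let $m\in\cM$. We claim that
\begin{equation}\label{star}
(\omega,[m]P)\in\cZ .
\end{equation}
The element $k=(m-1)/d$ lies in $2\widehat\Z$. By Kronecker's theorem there are integers $k_i\to k$ in $\widehat\Z$ with $P_i=P+k_i\psi(P)\to\omega$ in $F_t(\R)$. By Lemma \ref{local}, $P_i\in U_\lambda$ for all $\lambda\nmid6ab$. Let $\lambda\mid6ab$. As $J_t$ has integral $j$-invariant, its Tamagawa number at $\lambda$ is at most $4$, and its reduction has at most $2\lambda+1$ non-singular points. So the order of the profinite group $J_t(\Q_\lambda)$ involves only primes dividing $M$. Hence $P_i\to P$ in the $\lambda$-adic topology, and $P_i\in U_\lambda$ for large $i$. These $P_i$ are coprime solutions, which proves (\ref{star}).

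Let $O\subset S^+$ be the set where $t,t'$ are not special and $12\psi\ne0$, $12\psi'\ne0$. The last two conditions exclude finitely many values of $\xi$ and $\xi'$. Both $\xi$ and $\xi'$ are non-constant on every non-special fibre, so $O$ omits only finitely many points of $S^+$ on such a fibre. Rational torsion points on curves with $j=0$ or $1728$ are killed by $12$. Thus (\ref{star}) and its twin apply to all coprime solutions in $O$. Passing to limits we obtain the following. If $(\omega,\mathbf P)\in\cZ$ with $\omega\in O$, and $\omega_1$ lies on the same component of the real fibre of $t$, then $(\omega_1,[m]\mathbf P)\in\cZ$; and likewise for $t'$.

Each point of $S^+$ has a neighbourhood which is a rectangle in the coordinates $(t,t')$. Two points of $O$ in such a rectangle are joined by three segments, parallel to the sides, whose endpoints lie in $O$. Also $S^+$ is connected. Indeed, in the coordinates $Y^2,Z^2,W^2$ its cone consists of two copies of a convex region, glued along the non-empty set $x=0$. Taking $m=1$ we conclude that $\mathbf P\in\cX$ as soon as $(\omega,\mathbf P)\in\cZ$ for one $\omega\in O$. The stability of $\cX$ follows.

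Finally take $P=(T^e,T,1,1)$, where $T$ is a large positive integer, prime to the elements of $\Sigma$ and divisible by some prime $\lambda\nmid M$. By (\ref{eta}) at $\lambda$, the point $\psi(P)$ has infinite order. Apply (\ref{star}) with $m=1$ and $\omega\in O$.
\end{proof}

\section{Curves and finite subgroups in characteristic $\ell$}\label{sec4}

\begin{lem}\label{step}
Over an algebraically closed field of characteristic $\ell$, let $u_i:D\to E_i$ $(i=1,2)$ be non-constant maps from a smooth projective curve to elliptic curves. Suppose that the genus of $D$ and the degrees of the $u_i$ are at most $c$. Suppose also that $D$ has an automorphism $\sigma$ such that $u_1\sigma=u_1$ and $u_2\sigma-u_2$ is non-constant. Let $K_i\subset E_i$ be cosets of subgroups of order at most $X$, where $X\le\ell^{2/3}$. Then
\[ \#\{P\in D:\ u_1(P)\in K_1,\ u_2(P)\in K_2\}\ll_c X^{9/10}. \]
\end{lem}
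\begin{proof}
All constants depend only on $c$. We may assume that $X$, and hence $\ell$, is large, and that $|K_1|,|K_2|\ge X^{9/10}$. Compose $u_i$ with the \'etale map $E_i\to G_i$ to the quotient elliptic curve which has $K_i$ as its fibre over $0$. This gives separable maps $v_i:D\to G_i$ with $X^{9/10}\le\deg v_i\ll X$, and we must count the points where $v_1=v_2=0$.

Let $\omega_i$ be a non-zero invariant differential on $G_i$, with dual derivation $\partial_i$. Let $\partial$ be the derivation on $D$ dual to $v_1^*\omega_1$, and put $\rho=v_2^*\omega_2/v_1^*\omega_1$. The poles of $\partial$ and $\rho$ are bounded by the divisor of $v_1^*\omega_1$, which has degree $O(1)$. The rational vector field
\[ \cD=\partial+\partial_1+\rho\,\partial_2 \]
on $D\times G_1\times G_2$ is tangent to the graph $\mathcal C$ of $(v_1,v_2)$.

{\it The auxiliary function.} Put $k=\lfloor X^{1/10}\rfloor$, and fix points $o_0\in D$ and $o_i\in G_i\setminus\{0\}$. The space
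\[ H^0(D,k^2o_0)\otimes H^0(G_1,ko_1)\otimes H^0(G_2,ko_2) \]
has dimension at least $k^4/2$. For $\Phi$ in this space, the poles of $\cD^j\Phi$ are bounded by divisors of degrees $k^2+O(j)$, $k+j$, $k+j$ on the three factors, independent of $\Phi$. So the requirement
\[ \cD^j\Phi\equiv0\ \text{ on }D\times\{0\}\times\{0\},\qquad 0\le j<\varepsilon k^2, \]
imposes $O(\varepsilon k^4)$ linear conditions. For a small constant $\varepsilon$ it has a solution $\Phi\ne0$. As $k^2<\ell$, the restriction $\Phi|_{\mathcal C}$ vanishes to order at least $\varepsilon k^2$ at all but $O(1)$ of the points being counted. It has $O(kX)$ poles. If it is not identically zero, the number of points is $O(X/k)$, as required.

Suppose therefore that $\Phi|_{\mathcal C}=0$. Let $\cW\supset\mathcal C$ be an irreducible component of the zero divisor of $\Phi$, of multiplicity $j$. Let $\Theta_0,\Theta_1,\Theta_2$ be the classes of the fibres of the three projections. They are nef, and $k^2\Theta_0+k\Theta_1+k\Theta_2-j\cW$ is numerically effective or zero. Hence
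\[ j\,\cW\Theta_0\Theta_1\le k,\qquad \cW\Theta_0\Theta_2\le k,\qquad \cW\Theta_1\Theta_2\le k^2 . \]
The number $m=\cW\Theta_0\Theta_1$ is the degree of $\cW$ over $D\times G_1$. If $m=0$, then $\cW$ is the product of the graph of $v_1$ with $G_2$, which gives $\deg v_1\le k^2$, a contradiction. So $1\le m\le k$ and $j\le k$.

{\it Case 1: $\cD$ is not tangent to $\cW$.} Since $j<\ell$, the function $\cD^j\Phi$ does not vanish on $\cW$. It does vanish on $\mathcal C$. So $\mathcal C$ is a component of the proper intersection of $\cW$ with an effective divisor of class $O(k^2)\Theta_0+(k+j)(\Theta_1+\Theta_2)$. Intersecting with $\Theta_2$ gives $\deg v_2\ll k^3$, a contradiction.

{\it Case 2: $\cD$ is tangent to $\cW$.} The map $\cW\to D\times G_1$ is separable, as $m<\ell$. Adding the $G_2$-coordinates of the $m$ points in a general fibre defines a morphism $s:D\times G_1\to G_2$. By rigidity, $s(P,Q)=s_0(P)+s_1(Q)$.

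We first bound $\deg s_0$. For general $Q$, the slice of $\cW$ above $Q$ is a curve in $D\times G_2$ of degree $m$ over $D$ and of degree at most $k^2$ over $G_2$. Over a suitable cover of $D$, of degree $N$ say, its horizontal part splits into $m$ maps to $G_2$ whose degrees total at most $Nk^2$. The degree is a positive semi-definite quadratic form on such maps, so $\deg s_0\le mk^2\le k^3$.

By tangency, $\omega_2$ takes the value $\rho$ on $\partial+\partial_1$ along each of the $m$ branches of $\cW$. So $s^*\omega_2$ takes the value $m\rho$. As $s_1^*\omega_2$ is a constant multiple of $\omega_1$, we find that $(s_0-mv_2)^*\omega_2$ is a constant multiple of $v_1^*\omega_1$, and is therefore $\sigma$-invariant. Thus the map
\[ (s_0\sigma-s_0)-m(v_2\sigma-v_2) \]
has zero differential. Its degree is $O(k^3+k^2X)=O(\ell^{4/5})$, which is less than $\ell$, so it is constant. Hence $\deg(v_2\sigma-v_2)\le4k^3$. But $v_2\sigma-v_2$ is the composite of the non-constant map $u_2\sigma-u_2$ with an isogeny of degree $|K_2|\ge X^{9/10}$. This contradiction finishes the proof.
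\end{proof}

\section{The equation over $\F_\ell$}\label{sec5}

We begin by choosing the primes. Put
\[ V=V(\ell)=\exp\big((\log\ell)^{1/4}\big),\qquad L=L(\ell)=\exp\big((\log\ell)^{1/3}\big). \]

\begin{lem}\label{primes}
There are disjoint sets of primes $\cP$ and $\Lambda$, with $\cP$ of density one, such that the following hold for every $\ell\in\cP$ and every elliptic curve $J/\F_\ell$ with the same $j$-invariant as $E$.

{\rm(a)} The group $J(\F_\ell)$ has at most $V$ subgroups, and the part of its order composed of primes dividing $M$ is at most $V$.

{\rm(b)} The order of $J(\F_\ell)$ has a prime factor $\lambda\in\Lambda$ with $\lambda\ge L$.
\end{lem}
\begin{proof}
Let $\cO=\Z[\mu_n]$. If $\ell\equiv1\pmod n$, then $J(\F_\ell)\cong\cO/(\varpi-1)$ for some $\varpi\in\cO$ of norm $\ell$. Otherwise $J(\F_\ell)$ has order $\ell+1$ and a cyclic subgroup of index at most $2$. We treat the first case; the second is the same with $\ell+1\in\Z$ in place of $\varpi-1\in\cO$. Consider primes $\sqrt T\le\ell\le T$, and put $V_0=V(\sqrt T)$.

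Let $k$ be the norm of $\varpi-1$, and $k_1$ the largest rational integer dividing $\varpi-1$. The number of subgroups is at most $k_1\tau(k)^2$, where $\tau$ is the divisor function. So if (a) fails, then $k_1>V_0^{1/3}$, or $\tau(k)>V_0^{1/3}$, or the $M$-part of $k$ exceeds $V_0$. Among all elements of $\cO$ of norm at most $2T$, these conditions hold for $O(TV_0^{-1/3})$, $O(T(\log T)^{O(1)}V_0^{-1/3})$ and $O(TV_0^{-1/2})$ elements respectively. The second bound uses the mean value of $\tau(k)$, and the other two follow by summing over the possible divisors. All three are $o(T/\log T)$.

The reciprocals of the primes $\lambda\equiv1\pmod{12}$ in $[L(T),T^{1/100}]$ have sum $\gg\log\log T$. Thin out these primes slowly, keeping the $j$-th only if $\lfloor\log\log\log j\rfloor$ divides $j$. We get a set $\Lambda$ of density zero for which the corresponding sum $s(T)$ still tends to infinity. Apply Selberg's upper bound sieve to the elements of $\cO$ of norm at most $T$. Remove the class $0$ modulo every prime ideal of norm at most $T^{1/100}$, and the class $1$ modulo the prime ideals above $\Lambda\cap[L(T),T^{1/100}]$. This shows that (b) fails for $O(e^{-s(T)}T/\log T)=o(T/\log T)$ primes. Let $\cP$ consist of the primes outside $\Lambda$ satisfying (a) and (b).
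\end{proof}

We remove from $\cP$ all primes below a sufficiently large bound depending on $a,b$. By (b) and Hasse's inequality,
\begin{equation}\label{nodiv}
\ell_1\nmid\#J(\F_\ell)\qquad\text{whenever }\ell,\ell_1\in\cP\text{ and }\ell\le\ell_1 .
\end{equation}

Fix $\ell\in\cP$, and let $P\in F_t(\F_\ell)$ with $t$ not special. We can write $P=o+Q$ uniquely, where $Q\in J_t(\F_\ell)$ has order prime to $M$, and the order of $\psi(o)$ involves only primes dividing $M$. Let $\nu(P)$ be the order of $Q$. Then $[m]P=o+mQ$ for $m\in\cM$. So the orbit of $P$ under the maps $[u]$, $u\in\cM^\times$, is
\begin{equation}\label{orbit}
o+\{\text{generators of }\langle Q\rangle\}.
\end{equation}
The point $\iota_\kappa(P)\in E(\overline\F_\ell)$ satisfies $\operatorname{Frob}\iota_\kappa(P)=\delta\,\iota_\kappa(P)$ for some $\delta\in\Delta$. That is, it is a rational point of one of $d$ twists of $E$. In each twist there are at most $V$ choices for $o$ and at most $V$ for $\langle Q\rangle$. Hence, for every $X\ge1$:
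\begin{equation}\label{cover}
\begin{array}{l}
\text{as $t$, $\kappa$, $P$ vary with $\nu(P)\le X$, the points $\iota_\kappa(P)$ stay in a union}\\
\text{of at most $dV^2$ cosets of subgroups of order at most $X$.}
\end{array}
\end{equation}

Now fix a non-special $t_1\in\F_\ell$ and put $F=F_{t_1}$. Let $D$ be the smooth projective model of the curve of triples $(P,r,\kappa)$, where $P\in F$ and $r\in R'$ have the same value of $t'$, and $\kappa$ defines an isomorphism $\iota_\kappa:F'_{t'}\to E$. Define
\[ (u_1,u_2,u_3):D\to F\times E\times E,\qquad (P,r,\kappa)\mapsto(P,\iota_\kappa(P),\iota_\kappa(r)). \]
The genus of $D$ and the degrees of the $u_i$ are bounded by an absolute constant.

\begin{lem}\label{indep}
The curve $D$ is geometrically irreducible. Over $\overline\F_\ell$, every connected \'etale cover of $F\times E\times E$ of degree prime to $\ell$ remains connected when pulled back to $D$.
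\end{lem}
\begin{proof}
Put $k=\overline\F_\ell$. Let $K$ be the compositum of the function fields of all unramified covers of $E$ of degree prime to $\ell$. It is Galois over $k(\xi)$. Its group $G$ has the abelian normal subgroup $H=\operatorname{Gal}(K/k(E))$, with quotient $\Delta$. The extension is tame, and is ramified only above the three branch points of $\xi$, with indices $e,f,g$. A subextension unramified above two of these points is trivial. So the inertia groups above any two of them generate $G$ as a closed normal subgroup. By Kummer theory the maximal abelian subextension is $k(E)$, so $H$ is the closure of $[G,G]$.

By (\ref{YZW}), the maps $\xi|_F$, $\xi'|_F$ and $\xi'|_{R'}$ are given by rational functions of $t'$. The first has degree one, and the other two are
\begin{gather*}
\big(2ht'(t_1+t'):(t'^2-h)(t_1t'-h):-(t'^2+h)(t_1t'+h)\big),\\
\big(2h:t'^2-h:-t'^2-h\big).
\end{gather*}
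Pulling back $K$ by these three functions gives homomorphisms $\rho_1,\rho_2,\rho_3$ from the absolute Galois group of $k(t')$ to $G$. Let $\rho_0$ be the homomorphism onto $\mu_e$ defined by the cover $y^e=h/t'$, which is $R'$. The three points $-t_1,h/t_1,-h/t_1$ are distinct and non-special; let $I$ be the set of them. Then $\rho_0$ is ramified only at $0,\infty$, and $\rho_1$ only in $I$, and $\rho_3$ only at special points.

Each of the three functions is unramified above the second and third branch points. So $k(t')\cap K=k(\xi)$ in each case, and $\rho_1,\rho_2,\rho_3$ are surjective. The inertia groups at the points of $I$ lie in $\ker\rho_3$, and $\rho_2$ maps them onto inertia groups above the three branch points. Hence $(\rho_2,\rho_3)$ maps onto $G\times G$. Therefore
\[ \mathcal N=(\rho_2,\rho_3)(\ker\rho_0\cap\ker\rho_1) \]
is a closed normal subgroup of $G\times G$. The inertia groups at $\sqrt h$ and $\sqrt{-h}$ lie in $\ker\rho_0\cap\ker\rho_1$. Both $\rho_2$ and $\rho_3$ map them onto inertia groups above the second and third branch points. So $\mathcal N$ projects onto both factors. Taking commutators with $G\times1$ and $1\times G$, we get $\mathcal N\supset H\times H$.

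As $\rho_0$ and $\rho_1$ have disjoint ramification, $(\rho_0,\rho_1)$ maps onto $\mu_e\times G$. Consequently $(\rho_0,\rho_1,\rho_2)$ maps onto $\mu_e\times G\times G$. The curve $D$ is the fibre product of the covers of the $t'$-line defined by $\rho_0$, by $\rho_1$ modulo $H$, and by $\rho_2$ modulo $H$. It is therefore irreducible. The absolute Galois group of $k(D)$ is given by $\rho_0=1$ and $\rho_1,\rho_2\in H$, and $\rho_3$ maps it into $H$ because $u_3$ is defined on $D$. Its image under $\rho_1$ is $H$, and $\mathcal N\supset H\times H$. So $(\rho_1,\rho_2,\rho_3)$ maps it onto $H^3$, which is the second assertion.
\end{proof}

Write $R^*$ and $R'^*$ for the sets of $\F_\ell$-points of $R$ and $R'$ with $y\ne0$. By (\ref{eta}), the points with non-zero line coordinate on a line of a special fibre lie in a single $\Gamma$-orbit.

\begin{prop}\label{giant}
For $\ell\in\cP$, one $\Gamma$-orbit $\overline\Omega_\ell\subset U(\F_\ell)$ contains all of the following points:

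{\rm(a)} the points on a special fibre of $t$ or $t'$ with non-zero line coordinate;

{\rm(b)} the points with $t$ not special and $\nu\ge L$, and those with $t'$ not special and $\nu'\ge L$.
\end{prop}
\begin{proof}
{\it Step 1: a point $P_1$ with $\nu(P_1)\ge\ell^{3/5}$ lies in the orbit of $R'^*$.} Form $D$ from the fibre $F$ through $P_1$, and choose origins on $F$ and $E$. Let $\chi$ be a non-trivial character of $(F\times E\times E)(\F_\ell)$. This group is the Galois group of the Lang covering, and has order prime to $\ell$ by (\ref{nodiv}). By Lemma \ref{indep}, $\chi$ defines an unramified, geometrically non-trivial character of the fundamental group of $D$. Weil's theorem then bounds the sum of $\chi(u_1,u_2,u_3)$ over $D(\F_\ell)$ by $O(\sqrt\ell)$. Hence the number of points of $D(\F_\ell)$ mapping into a given coset of a subgroup of index $i$ is $\ell/i+O(\sqrt\ell)$.

Let $K_1\subset F(\F_\ell)$ be the set (\ref{orbit}) for $P_1$. Let $K_2\subset E(\F_\ell)$ be the set (\ref{orbit}) for a point with $\nu$ as large as possible. By Lemma \ref{primes}(a), this largest value is at least $\#E(\F_\ell)/V^2$. So $|K_1|\ge\ell^{3/5-o(1)}$ and $|K_2|\ge\ell^{1-o(1)}$. By M\"obius inversion, the indicator function of each $K_i$ is a signed sum of at most $V$ indicator functions of cosets. The number of points of $D(\F_\ell)$ mapping into $K_1\times K_2\times K_2$ is therefore at least
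\[ \ell^{3/5-o(1)}-O(V^3\sqrt\ell). \]
One of them is a triple $(P,r,\kappa)$ with $t'$ not special. Then $P=[u]P_1$ and $r=[u']'P$ for some $u,u'\in\cM^\times$, and $r\in R'^*$. By symmetry, a point with $\nu'\ge\ell^{3/5}$ lies in the orbit of $R^*$.

{\it Step 2: special fibres.} On a line in a special fibre of $t$, the function $t'$ is non-constant, while two of $Y,Z,W$ have constant ratio. So $\xi'$ is non-constant there, and of bounded degree. By (\ref{cover}), only $O(V^2\ell^{3/5})$ points of the line have $t'$ special or $\nu'<\ell^{3/5}$. So Step 1 puts the points of the line with non-zero coordinate in the orbit of $R^*$. This applies in particular to $R'^*$. Let $\overline\Omega_\ell$ be the common orbit of $R^*$ and $R'^*$. By symmetry it contains all the points in (a).

{\it Step 3: the remaining range.} Consider an orbit other than $\overline\Omega_\ell$. Let $X$ be the largest value taken on it by $\nu$ or $\nu'$, say $X=\nu(P_1)$, and suppose that $X\ge L$. By Step 1, $X<\ell^{3/5}$. Form $D$ from the fibre through $P_1$. The set (\ref{orbit}) for $P_1$ has $\varphi(X)$ points and lies in a coset of order $X$. All but $O(1)$ of its points have $t'$ not special and $\nu'\le X$. These lift to points of $D(\overline\F_\ell)$ at which $u_2$ lies in one of the cosets in (\ref{cover}).

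Let $\sigma$ be the automorphism of $D$ which multiplies $\kappa$ by a generator of $\mu_f\subset\Delta$. Then $u_1\sigma=u_1$, and $u_2\sigma-u_2$ is non-constant. Lemma \ref{step} gives $\varphi(X)\ll V^2X^{9/10}$. This is false for $X\ge L$ and $\ell$ large.
\end{proof}

\section{The equation over $\prod\Z_\ell$}\label{sec6}

For $\ell\in\cP$, let $\Omega_\ell\subset U_\ell$ be the set of points reducing into $\overline\Omega_\ell$. Let $\mathcal T_\ell$ and $\mathcal T'_\ell$ be the sets of points reducing into $R^*$ and $R'^*$. Let $N_\ell$ be the normal subgroup of $\Gamma$ generated by the elements $[u]$ and $[u]'$ with $u\in\Z_\ell^\times$.

\begin{lem}\label{tube}
Each of $\mathcal T_\ell$ and $\mathcal T'_\ell$ lies in a single $N_\ell$-orbit. Consequently $\Gamma$ is transitive on $\Omega_\ell$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $\mathcal T'_\ell$, on which $\tau=1/t$ takes values in $\ell\Z_\ell$. By (\ref{eta}), points of $\mathcal T'_\ell$ with the same $\tau$ are in the same $N_\ell$-orbit. Choose a point of $R'^*$ with $t'$ not special, and let $\mathcal B$ be its residue disc. Then $(\tau,t')$ are coordinates on $\mathcal B$.

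By (\ref{nodiv}), $J'_{t'}(\Z_\ell)$ is the product of $\Z_\ell$ and a finite group of order prime to $\ell$. So each slice $F'_{t'}\cap\mathcal B$ has exactly one point $P^\circ$ at which $\psi'$ is torsion. For $u\in\Z_\ell^\times$ we have $[u]'P=P^\circ+u(P-P^\circ)$ on the slice. Hence the points of the slice not congruent to $P^\circ$ modulo $\ell^2$ are in a single $N_\ell$-orbit.

By Hensel's lemma, all the fibres $F'_{t'}$ meeting $\mathcal B$ are isomorphic over $\Z_\ell$, by maps which preserve $\xi'$ and reduce to the identity. Thus $\xi'(P^\circ)$ has a value $\xi^\circ$ independent of the slice. As $yzw$ is a unit, $\xi'$ is a coordinate on each slice. So the excluded points are those with $\xi'\equiv\xi^\circ\pmod{\ell^2}$. On $R'$ we have $\xi'=(2h:t'^2-h:-t'^2-h)$, so $\partial\xi'/\partial t'$ is a unit on $\mathcal B$. For each $\tau$, therefore, only one class of $t'$ modulo $\ell^2$ is excluded. Given $\tau_1,\tau_2\in\ell\Z_\ell$, choose $t'$ excluded for neither. Then $(\tau_1,t')$ and $(\tau_2,t')$ are in the same $N_\ell$-orbit, which proves the first assertion. The second follows, since $\Gamma$ can move any point of $\Omega_\ell$ into $\mathcal T'_\ell$.
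\end{proof}

\begin{lem}\label{normal}
The group $N_\ell$ is transitive on $\Omega_\ell$, provided that $\ell\not\equiv5\pmod{12}$ when $n=6$.
\end{lem}
\begin{proof}
As $N_\ell$ is normal, $\Gamma$ permutes the $N_\ell$-orbits in $\Omega_\ell$ transitively. It suffices to show that $\Gamma$ fixes the orbit containing $\mathcal T_\ell$. Every $[u]'$ preserves $\mathcal T_\ell$. Every $[u]$ acts on $U_\ell$ as a finite product of maps $[u_\lambda]$ with $u_\lambda\in\Z_\lambda^\times$, and $[u_\ell]$ lies in $N_\ell$. So we need only find, for each prime $\lambda\nmid M\ell$, a point of $\mathcal T_\ell$ fixed by $\Z_\lambda^\times$. For this it is enough to have a point of $R^*$ at which either $t$ is special or $\lambda\nmid\nu$.

Suppose that $\ell\equiv1\pmod n$. The inertia groups of the cover $\kappa\mapsto t$ at $\sqrt h$ and $\sqrt{-h}$ generate $\Delta$, and $R\to\PP^1$ is unramified there. So this cover stays geometrically irreducible when pulled back to $R$. By Weil's theorem, every element of $\Delta$ is the Frobenius of a point of $R^*$ with $t$ not special. The Jacobians of the corresponding fibres have orders $\operatorname{Norm}(\epsilon\varpi-1)$, where $\varpi$ is the Frobenius of the Jacobian of $E$ and $\epsilon$ runs through all of $\mu_n$. A prime ideal of $\Z[\mu_n]$ above $\lambda$ divides at most one of the numbers $\epsilon\varpi-1$. There are at most two such ideals, and $n\ge3$. So one of the orders is prime to $\lambda$.

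In the remaining cases $\gcd(2e,\ell-1)=2$, so every square in $\F_\ell$ is a $2e$-th power. If $\ell\equiv3\pmod4$, one of the equations $y^{2e}=\pm h$ is soluble, and $t=h/y^e$ is then special. This covers $n=4$ and $n=6$. If $n=3$ and $\ell\equiv2\pmod3$, then one of $h$ and $-h/3$ is a square. In the first case we again find a point with $t$ special. In the second we take $y^6=-h/3$, so that $t^2=-3h$ and $\xi=(1:-2:1)$. The corresponding point of the Fermat cubic $E$ is fixed by a linear involution exchanging the first and third coordinates up to cube roots of unity. This involution acts as $-1$ on the Jacobian, so $2\psi=0$ and $\nu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
We must show that $\cX=U_\Sigma$. First, $\Gamma$ is transitive on $\prod_{\ell\in\Sigma_1}\Omega_\ell$ for every $\Sigma_1\subset\Sigma$. Indeed, by (\ref{nodiv}) the group $N_{\ell_1}$ acts trivially on $U_\ell$ when $\ell<\ell_1$. So we can adjust the components in increasing order of the primes, using Lemma \ref{tube} for the first and Lemma \ref{normal} for the others. By Proposition \ref{real}, it follows that $\cX\supset\prod_{\ell\in\Sigma}\Omega_\ell$.

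Now let $\mathbf P=(P_\ell)\in U_\Sigma$. We prove that $\mathbf P\in\cX$ by induction on the number of $\ell$ with $P_\ell\notin\Omega_\ell$. Let $\ell_0$ be the largest such prime. After applying an element of $\Gamma$, we may assume that every component lying in $\Omega_\ell$ lies in $\mathcal T'_\ell$. By Proposition \ref{giant}, for each $\ell\in\Sigma$ either $t(P_\ell)$ is special modulo $\ell$, or the reduction of $P_\ell$ has $\nu<L(\ell)\le L(\ell_0)$. Consequently
\begin{equation}\label{fixed}
[m]P_\ell=P_\ell\quad\text{for all }m\in\Z_\lambda,\text{ if }\lambda\ge L(\ell_0)\text{ and }\lambda\ne\ell .
\end{equation}

Suppose that $t=t(P_{\ell_0})$ is not special modulo $\ell_0$. By Lemma \ref{primes}(b), the group $J_t(\Z_{\ell_0})$ has a point $Q$ of prime order $\lambda\ge L(\ell_0)$ with $\lambda\notin\Sigma$. Put $P^*=P_{\ell_0}+Q$ and $m=\lambda\in\Z_\lambda$. Then $[m]P^*=P_{\ell_0}$. The reduction of $P^*$ has $\nu\ge\lambda$, so $P^*\in\Omega_{\ell_0}$.

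Suppose instead that $t$ is special modulo $\ell_0$. As $\cX$ is closed, we may perturb $P_{\ell_0}$ and assume that its coordinate $\eta$ in (\ref{eta}) is non-zero, say of valuation $j$. Let $P^*$ be the point with the same $t$ and origin and with coordinate $\eta/\ell_0^j$, and put $m=\ell_0^j\in\Z_{\ell_0}$. Again $[m]P^*=P_{\ell_0}$, and $P^*\in\Omega_{\ell_0}$ by Proposition \ref{giant}(a).

In both cases let $\mathbf P^*$ be $\mathbf P$ with $P_{\ell_0}$ replaced by $P^*$. By induction, $\mathbf P^*\in\cX$. By (\ref{fixed}), $[m]\mathbf P^*=\mathbf P$. Proposition \ref{real} now gives $\mathbf P\in\cX$, and the theorem is proved.
\end{proof}

\section{Some additional remarks}\label{sec7}

Demeio \cite{Dem} gave a criterion for the rational points of a surface with two elliptic fibrations not to be thin. In our case the same conclusion holds for the coprime solutions alone.

\begin{cor}
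The coprime solutions of {\rm(\ref{main})} do not form a thin subset of $S(\Q)$.
\end{cor}
\begin{proof}
A thin set lies in the union of a proper closed subset and the images of the rational points of finitely many geometrically irreducible covers of degree at least $2$. For each cover, and each large prime $\ell$ splitting completely in a suitable number field, the image of its $\Q_\ell$-points misses a non-empty open subset of $U_\ell$; see \cite[\S\S3.5--3.6]{Ser}. Choose distinct such primes in $\cP$, all congruent to $1$ modulo $12$, one for each cover. Choose also a real open set missing the closed subset, and apply Theorem \ref{thm1}(ii).
\end{proof}

\begin{rem}
{\rm We expect Theorem \ref{thm1}(ii) to hold with $\cP$ containing all but finitely many primes, and without the condition modulo $12$, but we have not proved this. That condition is used only in Lemma \ref{normal}. The primes outside $\cP$ include those for which a group order is very smooth or has very many divisors. The same difficulty arose in \cite{BGS}. For the Markoff equation it was removed by a divisibility theorem of Chen \cite{Chen}, for which we know no analogue here. Also, the theorem concerns $U_\ell$, and makes no claim about the $\ell$-adic points which reduce to the finite set $S\setminus U$.}
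\end{rem}

\begin{rem}
{\rm The two fibrations of $x^4-y^4=h(z^4-w^4)$ that come from the quadric are not isotrivial, and our argument does not apply to them. For this surface, one rational point off the lines and the coordinate planes implies Euclidean density \cite{LMvL}. Non-trivial solutions are known for all positive integers $h<20000$ \cite{Tom}. As far as we know, their existence for every $h$, and hence Zariski density for every $h$, remains open.}
\end{rem}

\end{document}
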